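# Lattice Inflation beyond Linear Gravity: A local scalar framework exact to second order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lattice simulations of inflation treat the inflaton nonlinearly, but the inexpensive schemes in use describe gravity correctly to first order at most. In this work, we construct a local hyperbolic system of six scalar variables per site that goes one order further. It evolves the local expansion rate with the Raychaudhuri equation and restores the shear through a single potential. For any smooth inflaton potential, and without slow-roll or long-wavelength approximations, we prove that it reproduces the inflaton and the expansion rate of general relativity up to errors cubic in the perturbation amplitude. For long wavelengths of arbitrary amplitude, the error is of fourth order in gradients. One Poisson solve on the output slice gives the exact second-order curvature perturbation, and hence the classical tree-level bispectrum. By contrast, the shear-free scheme of Saha, Tada and Urakawa departs from the Mukhanov–Sasaki equation at linear order and overestimates the slow-roll spectrum by a fraction of about $0.2\epsilon$. Finally, we show that second order is optimal: in geodesic slicing, no scheme built from finitely many scalar and vector fields is exact at third order.

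## 1 Introduction

The primordial perturbations seen in the cosmic microwave background are small enough for linear theory to describe them well. On shorter scales, ultra-slow-roll phases and features in the potential can couple modes while they cross the horizon, and one turns to lattice simulations [2, 3]. These keep the inflaton nonlinear, but they must simplify gravity.

A rigid Friedmann–Lemaître–Robertson–Walker (FLRW) background misrepresents even the linear evolution. Recent simulations therefore add the linearised gravitational response [4–6], which restores the Mukhanov–Sasaki (MS) equation. Barker, Gladwyn and Zell [5] stress that such simulations are still correct only to first order, and they point to numerical relativity as the way beyond. The gap matters because gravitational couplings enter the slow-roll bispectrum at leading order [7]. Numerical relativity includes these couplings [8, 9], at the cost of about twenty evolved variables per site and a nonlinear initial-value problem.

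Saha, Tada and Urakawa [1] proposed an intermediate framework. They give each site its own scale factor, set the shear to zero, and read the local Hubble rate from the Hamiltonian constraint. The approximation is assessed after each run through the momentum constraint. The effect of the omitted shear and the precise range of validity are left open.

In this work, we restore the shear while retaining a local scale factor and a purely scalar evolution. We establish four results:

1. The linear error of the shear-free scheme obeys a closed equation and biases the slow-roll power spectrum.
2. The new scheme agrees with general relativity (GR) through second order in the amplitude, at all wavelengths. This includes the curvature perturbation.
3. At arbitrary amplitude, it agrees with GR through next-to-leading order in the gradient expansion.
4. In geodesic slicing, third order is out of reach for every scheme made of scalar and vector fields.

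To our knowledge, this is the first lattice scheme short of numerical relativity that is both local and exact at second order. All results are analytic, and no simulations are reported.

Section 2 places the construction among earlier approaches. Section 3 defines the equations and the curvature estimator, Section 4 derives the four results, and Section 5 concludes. The appendices treat the Cauchy problem, the initial data and the slow-roll bias.

## 2 Conceptual comparison with existing schemes

Let $\lambda$ denote the perturbation amplitude. The Hamiltonian constraint is linear in the spatial curvature, so an $O(\lambda)$ error in the geometry gives an $O(\lambda)$ error in the Hubble rate. The Raychaudhuri equation for freely falling observers contains no spatial curvature, and it contains the shear only quadratically. In the Klein–Gordon equation, the spatial metric only multiplies gradients of the inflaton. A geometry that is correct at first order therefore determines the inflaton and the Hubble rate at second order. Our task is to supply that geometry through local, well-posed equations that remain accurate for large long-wavelength perturbations.

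The closest precursor is the preheating study of Bastero-Gil et al. [10]. They evolved a local scale factor with the Raychaudhuri equation, but dropped the shear and the anisotropy of the metric. Both omissions affect the inflaton at second order. Closing the Raychaudhuri equation with an approximate shear is also an old idea in Newtonian structure formation [11].

| Scheme | Variables per site | Order in $\lambda$ reproduced |
|---|---|---|
| Rigid FLRW | 2 | background |
| Shear-free, Hamiltonian constraint [1] | 3 | background (Sec. 4.1) |
| Linear gravitational correction [4, 6] | 2 | first |
| Raychaudhuri without shear [10] | 4 | first |
| This work | 6 | second |
| Numerical relativity [8, 9] | about 20 | all |

Other approaches make different compromises.

- HLattice [12] evolves all six spatial metric components, but truncates the gravitational gradient energy at quadratic order.
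- The flat-gauge Klein–Gordon equation is known at second order and has been integrated numerically [13]. It is strictly perturbative and contains inverse Laplacians.
- Conformally flat and weak-field relativistic codes [14, 15] solve for the metric with elliptic or Fourier-space methods at each step.
- Extended $\delta N$ methods [16, 17] add gradient corrections to separate universes, but do not evolve the nonlinear field equations inside the horizon.

## 3 Preliminaries

We consider a canonical, minimally coupled inflaton with a smooth potential $V$ in a periodic box, and set $M_{\rm Pl}=1$. Bars denote a homogeneous reference solution, for which $\dot{\bar H}=-\bar\pi^2/2=-\epsilon\bar H^2$. The symbol $\nabla$ is the flat gradient, and $\partial_{\langle i}\partial_{j\rangle}=\partial_i\partial_j-\frac13\delta_{ij}\nabla^2$.

### 3.1 Metric ansatz and exact equations

We use geodesic slicing, as in Ref. [1], but allow the freely falling observers to move relative to the grid:

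$$ds^2=-dt^2+\gamma_{ij}(dx^i-v^idt)(dx^j-v^jdt).\tag{3.1}$$

Any smooth $v$ is merely a choice of spatial coordinates. Starting from synchronous coordinates $q$, one obtains $x$ by solving $\dot x=v(t,x)$ with $x(t_i)=q$.

Write $D_t=\partial_t+v\cdot\nabla$ and $\pi=D_t\phi$. The Hubble rate $H$ and the traceless shear $\Sigma$ are defined by

$$\tfrac12\gamma^{ik}(\partial_t+\mathcal L_v)\gamma_{kj}=H\delta^i_j+\Sigma^i{}_j .$$

With $\Sigma^2=\Sigma^i{}_j\Sigma^j{}_i$, the exact evolution equations are

$$D_t\pi=-3H\pi-V'+\Delta_\gamma\phi,\tag{3.2}$$

$$D_tH=-H^2-\tfrac13(\pi^2-V)-\tfrac13\Sigma^2,\tag{3.3}$$

$$(\partial_t+\mathcal L_v+3H)\Sigma^i{}_j=\big[\gamma^{ik}\partial_k\phi\,\partial_j\phi-R^i{}_j\big]^{\rm TF}.\tag{3.4}$$

Here $\Delta_\gamma$ and $R^i{}_j$ are the Laplacian and Ricci tensor of $\gamma$, and TF denotes the trace-free part. The constraints are

$$R=\pi^2+\gamma^{ij}\partial_i\phi\,\partial_j\phi+2V-6H^2+\Sigma^2,\qquad \nabla^{(\gamma)}_j\Sigma^j{}_i=2\partial_iH+\pi\,\partial_i\phi .\tag{3.5}$$

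Eliminating $\Sigma^2$ between (3.3) and (3.5) gives

$$D_tH+3H^2=V+\tfrac13\big(\gamma^{ij}\partial_i\phi\,\partial_j\phi-R\big).\tag{3.6}$$

### 3.2 Equations and the shear potential

We introduce a local scale factor $e^\chi$ and a shear potential $T$, and define

$$v=e^{-2\chi}\nabla T,\qquad S_{ij}=e^{-2\chi}\partial_{\langle i}\partial_{j\rangle}T,\qquad \Delta_\chi\phi=e^{-2\chi}\big(\nabla^2\phi+\nabla\chi\cdot\nabla\phi\big).\tag{3.7}$$

The scheme consists of

$$\begin{aligned}D_t\phi&=\pi,\\ D_t\pi&=-3H\pi-V'(\phi)+\Delta_\chi\phi,\\ D_tH&=-H^2-\tfrac13\big(\pi^2-V(\phi)\big)-\tfrac13S_{ij}S_{ij},\end{aligned}\tag{3.8}$$

together with

$$\ddot\chi+3\dot\chi^2=V(\phi)+e^{-2\chi}\nabla^2(\chi-\bar HT),\qquad \dot T+\bar HT=\chi-\ln\bar a .\tag{3.9}$$

The six variables are $(\phi,\pi,H,\chi,\dot\chi,T)$. The expansion rate $H$ is evolved independently of $\dot\chi$. This is essential, because $H$ will be correct at second order whereas $\chi$ need only be correct at first order.

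At linear order, $\chi-\bar HT-\ln\bar a$ is the Bardeen curvature potential, and (3.9) is a form of its standard wave equation [18]. When gradients are dropped, the first equation of (3.9) becomes the nonlinear relation (3.6).

The evolution involves no inverse Laplacian, no derivative above second order and no division by $\pi$. Appendix A shows that its Cauchy problem is well posed.

### 3.3 $\delta N$ formalism and the curvature estimator

Choose an output time $t_*$ with $\bar\pi(t_*)\ne0$, and define the uniform-field slice by $\phi(t_f(x),x)=\bar\phi(t_*)$. A subscript $f$ denotes evaluation at $(t_f(x),x)$. We need the residual of the Hamiltonian constraint,

$$\mathcal C=\pi^2+e^{-2\chi}|\nabla\phi|^2+2V-6H^2+S_{ij}S_{ij}+e^{-2\chi}\big(4\nabla^2\chi+2|\nabla\chi|^2\big),\tag{3.10}$$

and a tensor describing the tilt of the slice,

$$M_{ij}=\bar a^{-2}(t_*)\big[\partial_it_f\,\partial_jt_f+(\partial_iT)_f\,\partial_jt_f+(\partial_jT)_f\,\partial_it_f\big].\tag{3.11}$$

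Our estimator is

$$\zeta^{\rm est}=\chi_f-\tfrac14M_{ii}-\tfrac14\nabla^{-2}\big[(e^{2\chi}\mathcal C)_f-\partial_i\partial_jM_{ij}\big],\tag{3.12}$$

with the spatial mean removed. The first term is the usual $\delta N$ expression. The remaining terms require one Poisson solve, performed only on the output slice.

We compare $\zeta^{\rm est}$ with the comoving curvature perturbation $\zeta$ of Ref. [7]. To second order, $\zeta$ is defined by writing the metric induced on the uniform-field slice as $\bar a^2e^{2\zeta}(\delta_{ij}+h^{\rm TT}_{ij})$, with $h^{\rm TT}=O(\lambda^2)$ transverse and traceless.

## 4 Results

### 4.1 A warm-up at linear order

We first determine the error of the shear-free scheme [1]. In this subsection we drop the bars on background quantities. For a mode $k\neq0$ with local scale factor $ae^\psi$, the linearised scheme is

$$\delta\ddot\phi+3H\delta\dot\phi+3\pi\dot\psi+\Big(\frac{k^2}{a^2}+V''\Big)\delta\phi=0,\qquad 3H\dot\psi+\frac{k^2}{a^2}\psi=\tfrac12\big(\pi\delta\dot\phi+V'\delta\phi\big).\tag{4.1}$$

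Its curvature estimator is $\mathcal R=\psi-H\delta\phi/\pi$. Its momentum-constraint residual is the gradient of $m=\dot\psi+\frac12\pi\delta\phi$.

**Result 1.** *On any background with $\pi\neq0$ and $H\neq0$, the shear-free scheme obeys*

$$\partial_t\big(a^3\epsilon\dot{\mathcal R}\big)+a\epsilon k^2\mathcal R=\partial_t\big(a^3\epsilon m\big),\qquad \dot m+\Big(2H+\frac{k^2}{3Ha^2}\Big)m=\frac{\epsilon H}{3}\big(\dot{\mathcal R}-m\big).\tag{4.2}$$

The left side of the first equation is the MS operator. The source cannot be removed by setting $m\equiv0$, since (4.2) then forces $\mathcal R\equiv0$.

*Derivation.* Let $J=\pi\delta\dot\phi-\dot\pi\delta\phi$. By the background equation, the constraint in (4.1) reads $J=6Hm+2k^2\psi/a^2$. Differentiating that constraint and using the field equation gives

$$3H\ddot\psi=-\frac{k^2}{a^2}m+\frac{2Hk^2}{a^2}\psi-3H\pi\delta\dot\phi .$$

Hence $\dot m=-k^2m/(3Ha^2)+2k^2\psi/(3a^2)-J/2$, or

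$$\partial_t(a^3m)=-\tfrac13ak^2\,(m/H+\psi).\tag{4.3}$$

Next, $\dot{\mathcal R}=m-HJ/\pi^2$, so that

$$a^3\epsilon(\dot{\mathcal R}-m)=-3a^3m-ak^2\psi/H.\tag{4.4}$$

By (4.3), the time derivative of the right side of (4.4) is

$$ak^2\big[(m-\dot\psi)/H-\epsilon\psi\big]=-a\epsilon k^2\mathcal R .$$

This is the first equation of (4.2). Eliminating $\psi$ between (4.3) and (4.4) gives the second. ∎

Appendix B solves (4.2) to first order in the slow-roll parameters. The late-time power spectrum satisfies

$$\frac{\Delta^2_{\text{shear-free}}}{\Delta^2_{\rm MS}}-1=\mathcal B\,\epsilon,\qquad \mathcal B=\frac{2\sqrt6}{3}\int_0^1\frac{F(\kappa s)-F(\kappa/s)}{1+s^2}\,ds\approx0.2,\tag{4.5}$$

where $\kappa=\sqrt{3/2}$ and $F$ is Dawson's function. For the quadratic model of Ref. [1], $\epsilon\approx0.01$ and the bias is about $0.2\%$. This is consistent with the close agreement reported there.

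Equation (4.2) also contains the diffusive rate $k^2/(3Ha^2)$. An explicit integrator must therefore take steps $\Delta\ln a\lesssim(aH/k_{\max})^2$, up to a numerical factor. The hyperbolic system (3.8)–(3.9) has the ordinary Courant scaling $\Delta\ln a\lesssim aH/k_{\max}$.

### 4.2 Beyond linear order

We begin with an estimate that holds at any amplitude. Let $(\phi,\pi,H)$ solve (3.8) with any smooth $\chi$, $v$ and $S$. Let hats denote an exact solution of GR, written in the form (3.1) with the same $v$. Define the differences $y_\phi=\hat\phi-\phi$, $y_\pi=\hat\pi-\pi$ and $y_H=\hat H-H$, and the defects

$$r_1=(\Delta_{\hat\gamma}-\Delta_\chi)\hat\phi,\qquad r_2=\tfrac13\big(S_{ij}S_{ij}-\hat\Sigma^2\big).\tag{4.6}$$

Subtracting (3.8) from (3.2) and (3.3) gives $D_ty_\phi=y_\pi$ and

$$\begin{aligned}D_ty_\pi&=\Delta_\chi y_\phi-3\hat Hy_\pi-3\pi y_H-\big[V'(\hat\phi)-V'(\phi)\big]+r_1,\\ D_ty_H&=-(\hat H+H)y_H-\tfrac13(\hat\pi+\pi)y_\pi+\tfrac13\big[V(\hat\phi)-V(\phi)\big]+r_2 .\end{aligned}$$

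Consider the energy

$$\|y\|^2=\big\langle e^{3\chi}\big(y_\phi^2+e^{-2\chi}|\nabla y_\phi|^2+y_\pi^2+y_H^2\big)\big\rangle ,$$

where the brackets are a coordinate average. In its time derivative, the terms $y_\pi\Delta_\chi y_\phi$ and $e^{-2\chi}\nabla y_\phi\cdot\nabla y_\pi$ cancel after integration by parts. Every other term is bounded by a constant times $\|y\|^2$ or by $2\|y\|\,\|r_n\|$, where $\|r_n\|^2=\langle e^{3\chi}r_n^2\rangle$. Grönwall's inequality gives

$$\|y(t)\|\le e^{C(t-t_i)}\Big[\|y(t_i)\|+\int_{t_i}^t\big(\|r_1\|+\|r_2\|\big)dt'\Big].\tag{4.7}$$

The constant $C$ depends only on bounds for $\pi,\hat\pi,H,\hat H,D_t\chi$ and $\nabla v$, and for $V'$ and $V''$ over the field range.

**Result 2.** *Take a smooth family of exact solutions in geodesic slicing on $[t_i,t_e]$, reducing to the background at $\lambda=0$. Suppose its initial data are scalar at first order:*

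$$\hat\gamma_{ij}=e^{2\chi}\delta_{ij}+O(\lambda^2),\qquad \hat\Sigma^i{}_j=\bar a^{-2}\partial_{\langle i}\partial_{j\rangle}T+O(\lambda^2),$$

*with $\chi-\ln\bar a$ and $T$ of order $\lambda$. Start the scheme from these $\chi$ and $T$, with $\dot\chi=H-\nabla^2T/(3\bar a^2)+O(\lambda^2)$, and with $(\phi,\pi,H)$ equal to the exact data up to $O(\lambda^3)$. Then, for small $\lambda$, the scheme has a solution on the whole interval, and*

$$(\phi,\pi,H)=(\hat\phi,\hat\pi,\hat H)+O(\lambda^3),\qquad \zeta^{\rm est}=\zeta-\langle\zeta\rangle+O(\lambda^3).\tag{4.8}$$

*These bounds hold together with any number of derivatives.*

Existence and smoothness in $\lambda$ follow from Appendix A. The rest of the proof has three steps.

*Step 1: the geometry is correct at first order.* In synchronous coordinates the linear solution remains scalar,

$$\hat\gamma_{ij}=\bar a^2\big[\delta_{ij}+2\lambda(c\,\delta_{ij}+\partial_i\partial_jE)\big],\qquad E(t_i)=0 .$$

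Put $T_1=\bar a^2\dot E$. The first-order coefficients of the shear, the Hubble rate and the Ricci tensor are

$$\frac{\partial_{\langle i}\partial_{j\rangle}T_1}{\bar a^2},\qquad \delta H=\dot c+\frac{\nabla^2T_1}{3\bar a^2},\qquad -\frac{\partial_i\partial_jc+\delta_{ij}\nabla^2c}{\bar a^2}.$$

Equation (3.4) then gives $\dot T_1+\bar HT_1=c$, after a choice of the irrelevant spatial mean of $E$. Equation (3.6) gives

$$\delta\dot H+6\bar H\delta H=V'\delta\phi+\frac{4\nabla^2c}{3\bar a^2}.$$

Substituting the expression for $\delta H$ and using the equation for $T_1$, we find

$$\ddot c+6\bar H\dot c=V'\delta\phi+\bar a^{-2}\nabla^2(c-\bar HT_1).$$

The equations for $c$ and $T_1$ are the linearisation of (3.9). The linearisation of (3.8) coincides with that of (3.2) and (3.3). The initial data agree, so uniqueness gives

$$\chi=\ln\bar a+\lambda c+O(\lambda^2),\qquad T=\lambda T_1+O(\lambda^2).$$

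In particular, the scheme reproduces the MS equation.

The flow of $v$ is now $x=q+\lambda\nabla E+O(\lambda^2)$, which removes $E$ from the metric. In the coordinates $x$,

$$\hat\gamma_{ij}=e^{2\chi}\delta_{ij}+\lambda^2\bar a^2b_{ij}+O(\lambda^3),\qquad \hat\Sigma^i{}_j=S_{ij}+O(\lambda^2).\tag{4.9}$$

The unknown tensor $b_{ij}$ contains all the second-order scalar, vector and tensor geometry that the scheme omits.

*Step 2: the dynamics are correct at second order.* By (4.9), the operator $\Delta_{\hat\gamma}-\Delta_\chi$ has $O(\lambda^2)$ coefficients. It annihilates $\bar\phi(t)$, so $r_1=O(\lambda^3)$. Both $S$ and $\hat\Sigma$ are $O(\lambda)$ and they differ by $O(\lambda^2)$, so $r_2=O(\lambda^3)$ as well.

Equation (4.7) gives $\|y\|=O(\lambda^3)$. Since $y$ is smooth in $\lambda$, its Taylor coefficients through $\lambda^2$ vanish identically. This proves the first part of (4.8), including derivatives.

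*Step 3: the constraint supplies the missing curvature.* For a symmetric tensor $b$, define on the nonzero modes

$$\mathcal P[b]=\tfrac14\big(b_{ii}-\nabla^{-2}\partial_i\partial_jb_{ij}\big).$$

This operator maps $2f\delta_{ij}$ to $f$. It annihilates $\partial_i\xi_j+\partial_j\xi_i$ and all transverse traceless tensors. The scalar curvature of the metric (4.9) is

$$\hat R=-e^{-2\chi}\big(4\nabla^2\chi+2|\nabla\chi|^2\big)-4\lambda^2\bar a^{-2}\nabla^2\mathcal P[b]+O(\lambda^3).$$

By Step 2, the right side of the exact Hamiltonian constraint can be evaluated on the fields of the scheme with an $O(\lambda^3)$ error. Comparison with (3.10) shows that $\mathcal C=O(\lambda^2)$ and

$$\lambda^2\mathcal P[b]=-\tfrac14\nabla^{-2}\big(e^{2\chi}\mathcal C\big)+O(\lambda^3).\tag{4.10}$$

Because $\bar\pi(t_*)\ne0$, the uniform-field slices of the two solutions agree up to $O(\lambda^3)$, and $t_f-t_*=O(\lambda)$. Substituting $dt=\partial_it_f\,dx^i$ into (3.1) gives the induced metric

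$$e^{2\chi_f}\delta_{ij}+\bar a^2\big(\lambda^2b_{ij}-M_{ij}\big)+O(\lambda^3).$$

A second-order change of spatial coordinates removes the longitudinal and vector parts of the correction. Up to a constant, it leaves

$$\zeta=\chi_f+\mathcal P[\lambda^2b-M]+O(\lambda^3).$$

By (4.10), this is (3.12). ∎

The first- and second-order terms of $\zeta^{\rm est}$ are thus the same functionals of the initial data as in GR. For any Gaussian ensemble of first-order data, the scheme gives the tree-level bispectrum that full numerical relativity would give for the same initial state. This holds for every triangle and to all orders in the slow-roll parameters, including through an ultra-slow-roll phase. The statement concerns classical evolution. The difference between classical and quantum correlators [19] is common to both methods.

### 4.3 Long wavelengths of arbitrary amplitude

Rare large fluctuations are not described by an expansion in $\lambda$. For these we use the gradient expansion [20], in which all fields depend on $x$ through $\nu x$ and $\nu\to0$. We make its usual assumption that the solutions exist on the time interval considered and are smooth in $\nu$.

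**Result 3.** *Suppose that initially $\hat\gamma_{ij}=e^{2\chi}\delta_{ij}+O(\nu^2)$, $\hat\Sigma=O(\nu^2)$, $\dot\chi=H+O(\nu^2)$ and $T=O(1)$. Suppose also that the data for $(\phi,\pi,H)$ agree up to $O(\nu^4)$. Then, with no restriction on the amplitude,*

$$(\phi,\pi,H)=(\hat\phi,\hat\pi,\hat H)+O(\nu^4),$$

*and $\zeta^{\rm est}$ equals the nonlinear $\delta N$ up to $O(\nu^2)$.*

*Proof.* Since $v=O(\nu)$, all advection and Lie-derivative terms are $O(\nu^2)$. The right side of (3.4) is also $O(\nu^2)$, so $\hat\Sigma$ remains $O(\nu^2)$. It follows that $\hat\gamma_{ij}=e^{2N}\delta_{ij}+O(\nu^2)$, where $\dot N=\hat H$ and $N(t_i)=\chi(t_i)$.

Up to $O(\nu^2)$, the system (3.8) and the exact equations are the same ordinary differential equations, so $\phi=\hat\phi+O(\nu^2)$. By (3.6) and (3.9), both $N$ and $\chi$ then solve

$$\ddot u+3\dot u^2=V(\hat\phi)+O(\nu^2),$$

with data that agree to this order. Hence $\chi=N+O(\nu^2)$.

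The defect $r_1$ contains two gradients and a metric error of order $\nu^2$, so it is $O(\nu^4)$. The defect $r_2$ is quadratic in shears of order $\nu^2$, so it is also $O(\nu^4)$. The constant in (4.7) is uniform in $\nu$, and the first claim follows.

The exact constraint now gives $\mathcal C=O(\nu^4)$, while $M=O(\nu^2)$. Therefore $\zeta^{\rm est}=N_f+O(\nu^2)$, up to its mean. ∎

Long-wavelength accuracy is shared by other schemes with a local scale factor. Here it holds together with Result 2, for a single set of equations.

### 4.4 Validity at third order

Two scalar modes source a gravitational wave, which can then scatter a third mode. This exchange is known to contribute to the trispectrum [21]. We now show that auxiliary fields of lower spin cannot imitate it.

By a *scalar–vector scheme* we mean a system $\partial_tu=\mathcal F[t,u]$ for finitely many scalar and vector fields in synchronous coordinates, with the following properties.

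- $\mathcal F$ is covariant under translations and $O(3)$.
- It is built in finitely many steps from smooth pointwise functions, spatial derivatives, and radial Fourier multipliers acting on scalar or vector expressions. Poisson solves are therefore allowed.
- Its outputs $\phi$ and $H$ are scalar expressions of the same kind.
- Its initial data may be any covariant functional of the exact data that has a perturbative expansion, local or not.

The schemes of Refs. [1, 10] belong to this class. So does ours, once the displacement $x-q$ is included as a vector field.

**Result 4.** *Let $\bar\pi(t_i)\neq0$. No scalar–vector scheme reproduces the third-order perturbations of both $\phi$ and $H$, on any time interval starting at $t_i$, for all wavevectors and all scalar data on a conformally flat initial slice.*

*Setting.* Take three first-order modes $\lambda_je^{i\mathbf k_j\cdot\mathbf q}$ with

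$$|\mathbf k_1|=|\mathbf k_2|=|\mathbf k_3|=|\mathbf k_1+\mathbf k_2+\mathbf k_3|=k .$$

For each mode choose $\delta\phi=1$ and $c=E=\dot E=0$ at $t_i$. The linear constraints are then solved by $\delta H=-\bar\pi/2$ and $\delta\pi=\dot{\bar\pi}/\bar\pi$. Complete the data covariantly at higher orders, and call the linear field mode $\phi_k(t)$.

We study the coefficient of $\lambda_1\lambda_2\lambda_3$ as a function of

$$X=|\mathbf k_1+\mathbf k_2|^2,\qquad Y=|\mathbf k_1+\mathbf k_3|^2,\qquad W=|\mathbf k_2+\mathbf k_3|^2 .$$

The three pair sums are mutually orthogonal, and these variables fill the open triangle $X,Y,W>0$, $X+Y+W=4k^2$. With $\mathbf s=\mathbf k_1+\mathbf k_2$ and $\mathbf d=\mathbf k_1-\mathbf k_2$,

$$\mathbf s\cdot\mathbf d=0,\qquad \mathbf s\cdot\mathbf k_3=-X/2,\qquad \mathbf d\cdot\mathbf k_3=(Y-W)/2 .$$

Call a function *reducible* if it is a finite sum of terms of the following types, each smooth in $t$:

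- (a) $f(X,t)(Y-W)^n$ with $n\le1$;
- (b) $f(Y,t)(X-W)^n$ or $f(W,t)(X-Y)^n$ with $n\le2$;
- (c) $f(t)\,g(X,Y,W)$ with $g$ arbitrary.

Linear operations in time that do not depend on $X$, $Y$ or $W$ preserve reducibility.

*Step 1: the outputs of the scheme are reducible.* At third order, the scalars and the longitudinal parts of the vectors obey linear ordinary differential equations whose coefficients depend only on $k$ and $t$. Their initial values contribute terms of type (c). So do the sources formed directly from three linear fields, which are polynomials in $X$, $Y$ and $W$.

Every other source contains one second-order scalar or vector. In the $(12)$ channel, covariance restricts these to the forms $f(X,t)$ and $f(X,t)\mathbf s+g(X,t)\mathbf d$. They are then contracted with factors of $\mathbf s$ and $\mathbf k_3$. The result is at most linear in $\mathbf d\cdot\mathbf k_3$, and is therefore of type (a). The other two channels give type (b).

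*Step 2: agreement with GR constrains the tensor mode.* Write the exact inverse metric as $e^{-2N}(\delta_{ij}-h_{ij})$, with $\det(\delta-h)=1$. The coefficient of $\lambda_1\lambda_2$ in $h_{ij}$ has the form

$$A\,d_id_j+A_1(s_id_j+d_is_j)+A_2s_is_j+A_3\delta_{ij},$$

where all coefficients depend on $X$ and $t$. The function $A$ is the transverse traceless amplitude. The exact Klein–Gordon equation is

$$\ddot\phi+3H\dot\phi+V'=e^{-3N}\partial_i\big[e^N(\delta_{ij}-h_{ij})\partial_j\phi\big].$$

Suppose that a scheme reproduces $\phi$ and $H$. By Step 1 and the same channel decomposition, every third-order term of this equation is reducible, with the possible exception of

$$\tfrac14\bar a^{-2}\phi_k(t)\,A(X,t)\,(Y-W)^2.\tag{4.11}$$

The equation then forces (4.11) to be reducible too.

Let $\Delta_X$, $\Delta_Y$ and $\Delta_W$ be finite differences with a small step $\eta$, taken within the triangle at fixed $X$, $Y$ and $W$ respectively. The operator $\Delta_X^2\Delta_Y^3\Delta_W^3$ annihilates types (a) and (b). It maps $A(Y-W)^2$ to $8\eta^2\delta_\eta^6A$, where $\delta_\eta^6$ is the sixth difference in $X$.

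Shorten the time interval so that $\phi_k\ne0$. Only type (c) survives, so the functions $t\mapsto\delta_\eta^6A(X,t)$ lie in one finite-dimensional space as $X$ ranges over an interval.

*Step 3: this is impossible.* Contract (3.4) with the polarisation tensor $\hat d_i\hat d_j-\hat n_i\hat n_j$, where $\hat{\mathbf d}$ and $\hat{\mathbf n}$ are unit vectors along $\mathbf d$ and $\mathbf s\times\mathbf d$. This gives

$$(L+X)A=\phi_k^2+G_0+XG_1+X^2G_2,\qquad L=\bar a^2(\partial_t^2+3\bar H\partial_t).\tag{4.12}$$

The functions $G_n(t)$ come from terms quadratic in the first-order metric. To see their form, put $\tau=t-t_i$. Our data give $c=O(\tau)$, and $\ddot E+3\bar H\dot E=c/\bar a^2$ then gives $E=O(\tau^3)$. Consider a term with $j\le2$ factors of $E$, and recall that two momenta contract with the polarisation.

- If the term has two spatial derivatives, it carries $2j+2$ momenta. It has degree at most $j$ in $X$ and is $O(\tau^{2j+2})$.
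- Otherwise it has at most two time derivatives and carries $2j$ momenta. It vanishes for $j=0$. For $j\ge1$, it has degree at most $j-1$ in $X$ and is $O(\tau^{2j})$.

This establishes (4.12), with $G_n=O(\tau^{2n+2})$. Now set $\tilde A=A-G_1-(X-L)G_2$. Then

$$(L+X)\tilde A=f(t)\equiv\phi_k^2+G_0-LG_1+L^2G_2,\qquad f(t_i)=1 .$$

The initial slice is conformally flat, so $\tilde A(X,t_i)=0$.

Suppose that $\sum_j\alpha_j\tilde A(X_j,t)=0$ for finitely many distinct $X_j$. Applying $L$ gives

$$f\sum_j\alpha_j=\sum_j\alpha_jX_j\tilde A(X_j,t).$$

Evaluation at $t_i$ shows that $\sum_j\alpha_j=0$, and hence that $\sum_j\alpha_jX_j\tilde A(X_j,t)=0$. Repeating the argument gives $\sum_j\alpha_jX_j^n=0$ for all $n$. By the Vandermonde determinant, every $\alpha_j$ vanishes.

The functions $\tilde A(X,\cdot)$ are therefore linearly independent. Their sixth differences, taken on disjoint sets of points, are independent as well. Since $\delta^6_\eta\tilde A=\delta_\eta^6A$, this contradicts Step 2. ∎

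## 5 Conclusion and outlook

In this work, we extended the locally FLRW framework of Ref. [1] to a well-posed scalar system whose accuracy is known before a simulation is run. The shear-free scheme has an error at first order in the amplitude, and linear-gravity schemes have one at second order. The error of the system (3.8)–(3.9) begins at third order, and the nonlinear $\delta N$ limit is retained. Gravitational contributions to the classical bispectrum are thus accessible without numerical relativity. In geodesic slicing, reaching the next order requires going beyond scalar and vector fields.

The results have definite limits. They concern the continuum equations on a finite time interval, with no first-order tensor modes. The constants depend on the interval and on derivatives of the potential, so a kink such as that of Starobinsky's linear model must be smoothed. For perturbations that are both large and near the horizon, the estimate (4.7) still applies, but we have not shown that its defects are small. Geodesic slicing can also fail during gravitational collapse.

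The natural next step is an implementation and a direct comparison with numerical relativity. The extension to several canonical fields needs one Klein–Gordon equation per field and the replacement of $\pi^2$ by $\sum_I\pi_I^2$. Equations (3.9) are unchanged, as are the proofs of the bounds on the fields and on $H$.

## A The Cauchy problem and initial conditions

### A.1 Well-posedness

Set $Z=\chi-\bar HT$. Equations (3.9) become

$$\dot T=Z-\ln\bar a,\qquad \ddot Z-e^{-2\chi}\nabla^2Z=G,$$

where

$$G=V(\phi)-3\dot\chi^2-\ddot{\bar H}T-2\dot{\bar H}(Z-\ln\bar a)-\bar H(\dot Z-\bar H)$$

and $\dot\chi=\dot Z+\dot{\bar H}T+\bar H(Z-\ln\bar a)$. The source $G$ contains no spatial derivatives. For an integer $s\ge3$, use the Sobolev norm

$$\|U\|_s=\|\phi\|_{H^{s+1}}+\|\pi\|_{H^s}+\|H\|_{H^s}+\|Z\|_{H^{s+2}}+\|\dot Z\|_{H^{s+1}}+\|T\|_{H^{s+2}} .$$

By the product and composition inequalities, this norm controls $e^{-2\chi}$ in $H^{s+2}$. It controls $v$, $\dot\chi$ and $G$ in $H^{s+1}$, and $S$ in $H^s$.

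We use the standard estimate for linear symmetric hyperbolic systems in three dimensions [22]. If $r>5/2$, the coefficients are bounded in $H^r$, and the symmetriser is uniformly positive with a bounded time derivative, then the solution is bounded in $H^r$ by its data and the time integral of the $H^r$ norm of its source. With coefficients and sources frozen, our system splits into four such problems.

1. The pair $(\dot Z,\nabla Z)$ obeys a wave system in $H^{s+1}$, with source $G\in H^{s+1}$.
2. The pair $(\pi,w)$, with $w=\nabla\phi$, obeys
$$D_tw_i=\partial_i\pi-(\partial_iv^j)w_j,\qquad D_t\pi=e^{-2\chi}\nabla\cdot w+\big[e^{-2\chi}\nabla\chi\cdot w-3H\pi-V'\big].$$
The symmetriser is ${\rm diag}(1,e^{-2\chi})$, and all lower-order terms lie in $H^s$.
3. The field $H$ obeys a transport equation with a source in $H^s$.
4. The field $T$ obeys an ordinary differential equation with a source in $H^{s+2}$.

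No estimate loses a derivative. The iteration that takes coefficients and sources from the previous iterate is therefore bounded in $\|\cdot\|_s$ for a time depending only on the size of the data.

Differences of iterates contain coefficient terms such as $\delta v\cdot\nabla\pi$ and $\delta(e^{-2\chi})\nabla^2Z$. These are controlled one derivative lower, so the iteration contracts in $\|\cdot\|_{s-1}$ for short times. This gives existence and uniqueness, and the same estimates propagate higher regularity.

Near the homogeneous solution $\bar U$, the estimates give $\|U-\bar U\|_s\le C\|U(t_i)-\bar U(t_i)\|_s$ on any fixed compact interval. Small perturbations therefore exist on all of it. Derivatives with respect to a parameter in the data obey linear systems with the same principal part, so smooth families of data give smooth families of solutions.

### A.2 Initial conditions

Only the linear constraints need to be solved for the nonzero modes. Assume $\bar\pi(t_i)\ne0$, draw $\mathcal R_{\mathbf k}$ and $\dot{\mathcal R}_{\mathbf k}$ from the chosen state, and set $T=0$, $\dot\chi=H$ and

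$$\delta\chi=-\frac{\bar a^2\bar H\epsilon}{k^2}\dot{\mathcal R},\qquad \delta\phi=\frac{\bar\pi}{\bar H}(\delta\chi-\mathcal R),\qquad \delta H=-\frac{\bar\pi}{2}\delta\phi,\qquad \bar\pi\,\delta\pi=\dot{\bar\pi}\,\delta\phi+\frac{2k^2}{\bar a^2}\delta\chi .$$

These relations solve (3.5) at first order. At second order, for $\mathbf k\ne0$, the constraints can be solved for the conformal factor and the longitudinal shear, whatever the second-order values of $(\phi,\pi,H)$. The scheme needs neither correction.

On a torus, the zero modes of the constraints also fix the mean of $H$ and require the total momentum to vanish. These conditions are needed for an exact solution to exist, as in numerical relativity. They do not enter the second-order equations for $\mathbf k\neq0$.

## B The slow-roll bias of the shear-free scheme

Let $x=k/aH$, $\mu=m/H$ and $p=(\dot{\mathcal R}-m)/H$, and let primes denote $d/d\ln a$. Equations (4.2) become

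$$\mathcal R'=p+\mu,\qquad p'+\Big(3-\epsilon+\frac{\epsilon'}{\epsilon}\Big)p=-x^2\mathcal R,\qquad \mu'+\Big(2-\epsilon+\frac{x^2}{3}\Big)\mu=\frac{\epsilon p}{3}.$$

The MS equation is the first two of these with $\mu=0$. We start both systems from the same $(\mathcal R,p)$ at $x_i\to\infty$. An initial $\mu$ of order $\epsilon p$ is damped and contributes only $O(\epsilon/x_i)$.

Since $\mu=O(\epsilon)$, the leading difference between the two systems can be computed with de Sitter modes, $\mathcal R=(1-ix)e^{ix}$ and $p=-x^2e^{ix}$. The third equation gives

$$\mu=-\frac\epsilon3x^2e^{x^2/6}\int_x^\infty e^{iy-y^2/6}\,\frac{dy}{y}.$$

The combination

$$\mathcal R\,\frac{\sin x}{x}+p\,\frac{\sin x-x\cos x}{x^3}$$

tends to $\mathcal R$ as $x\to0$, and its derivative with respect to $\ln a$ is $\mu\sin x/x$. The final amplitude therefore shifts by $\int_0^\infty\mu\sin x\,dx/x^2$. The unperturbed final amplitude is 1, so

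$$\mathcal B=-\frac23\int_0^\infty dx\int_x^\infty\frac{dy}{y}\,\sin x\cos y\;e^{-(y^2-x^2)/6}.$$

This integral converges absolutely. Substituting $x+y=u$ and $y-x=s^2u$ gives

$$\mathcal B=-\frac23\int_0^1\frac{s\,ds}{1+s^2}\int_0^\infty du\,\big(\sin u-\sin s^2u\big)e^{-s^2u^2/6}.$$

Dawson's function is $F(z)=e^{-z^2}\int_0^ze^{t^2}dt$, and it satisfies

$$\int_0^\infty e^{-\alpha u^2}\sin\beta u\,du=\frac{1}{\sqrt\alpha}F\Big(\frac{\beta}{2\sqrt\alpha}\Big).$$

This yields (4.5). Simpson's rule applied by hand to tabulated values of $F$ gives $\mathcal B\approx0.2$.

The sign does not depend on this quadrature. Let $g(z)=F(z)-F(3/(2z))$, so that $g(\kappa)=0$. Using $F'=1-2zF$, at any zero of $g$ we have

$$2z^3g'=z(2z^2+3)-(4z^4+9)F(z).$$

Put $\ell=2z^2/3$, so that $\ell\le1$ for $z\le\kappa$. Jensen's inequality applied to $F(z)=z\int_0^1e^{-z^2(1-t^2)}dt$ gives $F\ge ze^{-\ell}$. Since $(1+\ell^2)e^{-\ell}$ is decreasing,

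$$(4z^4+9)F\ge9z(1+\ell^2)e^{-\ell}\ge18z/e>6z\ge z(2z^2+3).$$

Thus $g'<0$ at every zero in $(0,\kappa]$, and $\kappa$ is the only one. It follows that $g>0$ on $(0,\kappa)$ and that $\mathcal B>0$.
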